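\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hP}{\hat{\mathbb{P}}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Order in the quantum random field Ising model]{Long-range order in the quantum random field Ising model up to the quantum critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the transverse-field Ising ferromagnet on $\Z^d$, $d\geq3$, in a symmetric random longitudinal field of strength $\eps$. We prove that for every transverse field below the quantum critical point of the pure model, the ground state is magnetized when $\eps$ is small. The same holds at each positive temperature, throughout the interior of the ordered phase. It follows that the critical transverse field converges to that of the pure model as $\eps\downarrow0$. The proof combines a chessboard estimate in imaginary time with a coarse graining of space-time FK percolation that is valid up to the critical point.
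\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Ding, Liu and Xia \cite{DLX24} proved that the classical Ising model on $\Z^d$, $d\geq3$, stays ordered in a weak random field at every temperature below the critical temperature of the pure model. At zero or very low temperature, this prediction of Imry and Ma \cite{IM75} had been confirmed by Imbrie \cite{Imb85} and by Bricmont and Kupiainen \cite{BK88}, and later by Ding and Zhuang \cite{DZ24} with a Peierls argument that flips the field together with the spins. For quantum spins, the negative half of the prediction is known in full: Aizenman, Greenblatt and Lebowitz \cite{AGL12}, extending \cite{AW90}, showed that a random field destroys the magnetization when $d\leq2$, even in the ground state. When $d\geq3$, the ferromagnetic ground state and the transition that bounds it are studied in the physics literature (see \cite{BSF26} and its references). The rigorous stability results we are aware of there are either classical, like those above and \cite{CZLZ25}, or perturbative in the quantum term, like the theorem of Yin and Lucas \cite{YL26} on random bonds.

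Here we prove the positive half of the prediction for the quantum Ising model in the whole ordered phase, including the ground state (Theorem~\ref{thm:main}). This identifies the weak disorder limit of the quantum critical point (Corollary~\ref{cor:crit}) and shows that the dimension restriction in \cite{AGL12} is sharp everywhere in that phase (Corollary~\ref{cor:kink}).

Two obstacles separate the ground state from the classical setting. The first is that the ground state is a $(d+1)$-dimensional Ising model whose random field is constant in imaginary time. Flipping the field inside a space-time droplet does not preserve its law, so the argument of \cite{DZ24,DLX24} does not apply. We use that every realization of the disorder is reflection positive in time. The chessboard estimate, combined with a Peierls argument as in \cite{FL78}, then replaces a contour seen in one time layer by a static contour, inside which the field can be flipped. The price is that we lose control of connections between consecutive layers. We therefore make no use of connectivity along the contour. Instead we cut off all large clusters of the wrong sign, and an isoperimetric inequality shows that this costs much less than the contour does (Proposition~\ref{prop:peierls}).

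The second obstacle is that the coarse graining of Pisztora \cite{Pis96} and Bodineau \cite{Bod05}, on which \cite{DLX24} rests, concerns the lattice model. In Section~\ref{sec:pure} we prove the continuous time estimates that we need. We follow the route of Severo \cite{Sev24}, with a different and short passage from plus to free boundary conditions (Lemma~\ref{lem:lro}).

\subsection{Main results}
Let $J,\Gamma>0$, $h\in\R^{\Z^d}$, and let $\sigma^{(1)}_x,\sigma^{(3)}_x$ be Pauli matrices at $x$. For finite $\Lambda\subset\Z^d$, define on $\bigotimes_{x\in\Lambda}\mathbb C^2$
\begin{equation}\label{eq:H}
H^{\pm}_\Lambda(h):=-J\sum_{\{x,y\}}\sigma^{(3)}_x\sigma^{(3)}_y-\Gamma\sum_{x\in\Lambda}\sigma^{(1)}_x-\sum_{x\in\Lambda}h_x\sigma^{(3)}_x .
\end{equation}
The first sum is over nearest neighbor pairs that meet $\Lambda$, and $\sigma^{(3)}_y:=\pm1$ for $y\notin\Lambda$. Let $\langle\cdot\rangle^\pm_{\Lambda,\beta,h}$ be the Gibbs state at inverse temperature $\beta\in(0,\infty]$. For $\beta=\infty$ it is the ground state, which is unique by the Perron--Frobenius theorem. By the FKG inequality, the limits
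\[
m^\pm_x(h):=\lim_{\Lambda\uparrow\Z^d}\langle\sigma^{(3)}_x\rangle^\pm_{\Lambda,\beta,h}
\]
exist, decreasing for $+$ and increasing for $-$. The spontaneous magnetization of the pure model is $m^*=m^*(J,\Gamma):=m_0^+(0)$. The \emph{ordered phase} $\mathscr O_\beta$ is the interior of the set $\{(J,\Gamma)\in(0,\infty)^2:m^*>0\}$. By scaling and monotonicity, $\mathscr O_\infty=\{\Gamma<\Gamma_c\}$, where the quantum critical point $\Gamma_c\in(0,\infty)$ is proportional to $J$ (see \cite{BG09}).

The random field is $h=\eps\eta$. The $\eta_x$ are i.i.d.\ and symmetric under a probability measure $\mathbf P$, with
\begin{equation}\label{eq:subg}
\mathbf E\,e^{\lambda\eta_0}\leq e^{\lambda^2/2}\quad\text{for all }\lambda\in\R .
\end{equation}
Standard Gaussians and random signs are examples. Put $M(\eps):=\mathbf E\,m_0^+(\eps\eta)$. By symmetry and the ergodic theorem, the spatial average of $m^\pm_x(\eps\eta)$ is almost surely $\pm M(\eps)$.

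\begin{theorem}\label{thm:main}
Let $d\geq3$, $\beta\in(0,\infty]$ and $(J,\Gamma)\in\mathscr O_\beta$. There exist $\eps_0,M_0>0$, depending only on $d,\beta,J,\Gamma$, such that
\[
M(\eps)\geq M_0\quad\text{for all }\eps\in[0,\eps_0].
\]
In particular, for every $\Gamma<\Gamma_c$ and all small $\eps$, the plus and minus ground states are almost surely distinct.
\end{theorem}

The theorem has two quick consequences. For $\beta=\infty$ and fixed $J$, let $\Gamma_c(\eps):=\sup\{\Gamma:M(\eps)>0\}$, with $\sup\emptyset:=0$.

\begin{corollary}\label{cor:crit}
For $d\geq3$, we have $\Gamma_c(\eps)\leq\Gamma_c$ and $\lim_{\eps\downarrow0}\Gamma_c(\eps)=\Gamma_c$.
\end{corollary}
\begin{proof}
Ding, Song and Sun \cite{DSS23} proved that for a finite Ising ferromagnet, any field $h$ and any field $g\geq0$,
\[
\langle\sigma_o\rangle_{h+g}-\langle\sigma_o\rangle_{h-g}\leq\langle\sigma_o\rangle_{g}-\langle\sigma_o\rangle_{-g}.
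\]
Applying this to the Trotter approximations of \eqref{eq:H}, with $g$ the boundary field, gives $M(\eps)\leq m^*$. Hence $\Gamma_c(\eps)\leq\Gamma_c$. Theorem~\ref{thm:main} gives $\liminf_{\eps\downarrow0}\Gamma_c(\eps)\geq\Gamma_c$.
\end{proof}

Let $e(\lambda)$ be the quenched free energy per site (the ground state energy per site if $\beta=\infty$) in the field $\eps\eta_x+\lambda$.

\begin{corollary}\label{cor:kink}
In the setting of Theorem~\ref{thm:main}, $e$ is not differentiable at $0$ for $\eps\leq\eps_0$.
\end{corollary}
\begin{proof}
The function $e$ is even and does not depend on the boundary condition. Concavity in finite volume with plus boundary condition gives $e(\lambda)\leq e(0)-\lambda M(\eps)$ for $\lambda>0$.
\end{proof}

\begin{remark}
The proof gives no useful lower bound on $\eps_0$ as $\Gamma\uparrow\Gamma_c$, and so no rate in Corollary~\ref{cor:crit}.
\end{remark}

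\section{Preliminary definitions and results}\label{sec:pre}
From now on $d\geq3$ and $(J,\Gamma)\in\mathscr O_\beta$ are fixed. We also fix
\[
0<J_0<J_1<J_2<J\quad\text{and}\quad\Gamma_0>\Gamma\quad\text{with}\quad m:=m^*(J_0,\Gamma_0)>0 .
\]
Constants $c,C\in(0,\infty)$ depend only on these data and may change from line to line.

\subsection{Space-time Ising model and FK percolation}
We use the path integral representation of \cite{AKN93,BG09} on $\Z^d\times\T$, and treat two cases together.
\begin{itemize}
\item If $\beta<\infty$, we rescale all couplings so that $\beta=1$. We put $D:=d$ and $\T:=\R/\Z$. A \emph{cell} is a circle $\{x\}\times\T$.
\item If $\beta=\infty$, we put $D:=d+1$. We take $\T:=\R$ until Section~\ref{sec:peierls}, where $\T$ becomes a long circle of integer length. A \emph{cell} is an interval $\{x\}\times[k,k+1)$, $k\in\Z$.
\end{itemize}
In both cases cells have unit length and are indexed by $\Z^D$, with $D\geq3$. We identify a subset of $\Z^D$ with the union of its cells, and put $R_n:=[-n,n]^D\cap\Z^D$. The distance between two points is the $\ell^\infty$ distance between the indices of their cells.

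A configuration $\omega$ is a locally finite set of \emph{cuts}, which are points $(x,t)$, and of \emph{bridges}, which join points $(x,t)$ and $(y,t)$ with $x,y$ nearest neighbors. Open paths run along time lines, avoiding cuts, and across bridges. This defines clusters and the notation $\longleftrightarrow$. A configuration increases when bridges are added or cuts removed. The restriction $\omega|_R$ consists of the cuts in $R$ and the bridges with both ends in $R$.

Under $\QQ=\QQ_{J,\Gamma}$, bridges and cuts are independent Poisson processes of rates $2J$ and $\Gamma$. For a finite union of cells $R$, the FK measure $\PP^\xi_R=\PP^\xi_{R,J,\Gamma}$ has density proportional to $2^{k(\omega)}$ with respect to $\QQ$ on $R$. Here the boundary condition $\xi$ identifies some boundary points with each other, and $k(\omega)$ is the resulting number of clusters. We write $\PP_R$ for the free measure, which has no identifications.

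Giving each cluster an independent fair sign produces the space-time Ising model. Its law is that of independent $\pm1$ valued processes $\sigma(x,\cdot)$, flipping at rate $\Gamma$, weighted by $\exp(J\sum_{\{x,y\}}\int\sigma(x,t)\sigma(y,t)\,dt)$. The plus boundary condition sets $\sigma=+1$ outside $R$ and at the ends of the time intervals of $R$; in FK terms the boundary is wired and its cluster has spin $+1$. A longitudinal field adds the weight
\begin{equation}\label{eq:Y}
Y_h:=\exp\Big(\sum_xh_x\int_\T\sigma(x,t)\,dt\Big).
\end{equation}
On $\Lambda\times(\R/\beta\Z)$ with plus boundary condition and the weight $Y_h$, the mean of $\sigma(x,t)$ is $\langle\sigma^{(3)}_x\rangle^+_{\Lambda,\beta,h}$.

\subsection{Basic properties}
The measures above are limits of lattice Ising and FK measures as the time step tends to $0$. They inherit the Griffiths and FKG inequalities and the following properties (see \cite{Gri06} for the lattice and \cite{AKN93,BG09} for continuous time).
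\begin{itemize}
\item[(P1)] Under an FK measure on a region containing $R$, the conditional law of $\omega|_R$ given the rest of $\omega$ is $\PP_R^\xi$ for some $\xi$, and it dominates $\PP_R$.
\item[(P2)] $\QQ_{J/2,2\Gamma}\preceq\PP^\xi_{R,J,\Gamma}\preceq\QQ_{J,\Gamma}$ in the stochastic order.
\item[(P3)] Let $\alpha:=\min\{J-J_2,(1-\Gamma/\Gamma_0)/2\}$. Obtain $\omega^+$ from $\omega$ by \emph{sprinkling}: independently add bridges at rate $\alpha$ and delete each cut with probability $\alpha$. If $\omega$ has law $\PP_{R,J_2,\Gamma_0}$, then the law of $\omega^+$ is dominated by $\PP_{R,J,\Gamma}$.
\end{itemize}
To see (P3) on the lattice, split each edge into two parallel edges, the first of which has the weight given by $(J_2,\Gamma_0)$. The second edges dominate independent ones with half their parameters. Given the second edges, the first ones dominate the free measure at $(J_2,\Gamma_0)$.

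The next lemma sums an inequality of Lebowitz \cite{Leb77} along a path, as in \cite{LP81}. Let $\langle\cdot\rangle$ be the zero field Ising measure in a space-time box, with free or plus boundary condition. Let $\langle\cdot\rangle'$ be the free measure in the same box, with the coupling between neighbors $z=(x,t)$ and $z'=(y,t)$ multiplied by a sign $s(z,z')$ that depends only on their cells. Put
\[
\Delta(z,z'):=\langle\sigma_z\sigma_{z'}\rangle-s(z,z')\langle\sigma_z\sigma_{z'}\rangle' .
\]

\begin{lemma}\label{lem:leb}
We have $\Delta\geq0$. If $z_0,\dots,z_k$ is a nearest neighbor path at a fixed time with $\langle\sigma_{z_0}\sigma_{z_i}\rangle\geq g>0$ for all $i$, then
\[
\sum_{i=1}^k\Delta(z_{i-1},z_i)\geq g^2\,\Big|1-\frac{\langle\sigma_{z_0}\sigma_{z_k}\rangle'}{\langle\sigma_{z_0}\sigma_{z_k}\rangle}\prod_{i=1}^ks(z_{i-1},z_i)\Big| .
\]
\end{lemma}
\begin{proof}
Let $\sigma,\sigma'$ be independent samples of the two measures. For spin products $\sigma_F,\sigma_G$ and a sign $s$, the variable $(\sigma_F-s\sigma'_F)(1\pm\sigma_G\sigma'_G)$ has nonnegative mean. Indeed, on the lattice, $\sigma$ is ferromagnetic given the pointwise product $\sigma\sigma'$, and the variable is $\sigma_F$ times a nonnegative function of that product. Take $\sigma_F=\sigma_{z_{i-1}}\sigma_{z_i}$ and $\sigma_G=\sigma_{z_0}\sigma_{z_{i-1}}$. With $r_i:=\langle\sigma_{z_0}\sigma_{z_i}\rangle'/\langle\sigma_{z_0}\sigma_{z_i}\rangle$, we get
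\[
\Delta(z_{i-1},z_i)\geq\langle\sigma_{z_0}\sigma_{z_{i-1}}\rangle\langle\sigma_{z_0}\sigma_{z_i}\rangle\,|r_{i-1}-s(z_{i-1},z_i)r_i| .
\]
Now sum over $i$ and use $r_0=1$.
\end{proof}

On the lattices that index cells or blocks, two sites are \emph{adjacent} if their $\ell^\infty$ distance is $1$. Connected sets and components refer to this adjacency. We need one topological fact, in the spirit of \cite{Tim13}.

\begin{lemma}\label{lem:top}
Let $G$ be $\Z^k$ or a box in it.
\begin{itemize}
\item[(a)] If a set of edges contains an even number of sides of every triangle, then it is the set of edges across which some function $G\to\{\pm1\}$ changes sign.
\item[(b)] For any two-coloring of $G$, the monochromatic components form a tree under adjacency.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because triangles generate the cycle space of $G$. A triangle meets at most two monochromatic components. So the edges between two given adjacent components satisfy (a), and this adjacency lies on no cycle of components.
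\end{proof}

\section{Coarse graining of the pure model}\label{sec:pure}
There is no longitudinal field in this section. Its goal is Proposition~\ref{prop:good}.

\subsection{Order with free boundary conditions}

\begin{lemma}\label{lem:lro}
There is an integer $K_1\geq1$ such that for all $n\geq1$ and $J'\geq J_1$, the free Ising measure on $R_{K_1n}$ with parameters $(J',\Gamma_0)$ satisfies
\[
\langle\sigma_z\sigma_{z'}\rangle\geq g:=(m^2/2)^d
\]
for all $z,z'\in R_n$ with the same time coordinate.
\end{lemma}
\begin{proof}
Let $Z^+$ and $Z^f$ be the plus and free partition functions on $R_M$ at $(J',\Gamma_0)$. The ratio $Z^+/Z^f$ is the free expectation of a product of two factors. One is the exponential of the boundary interaction, whose exponent is at most $CM^{D-1}$ in absolute value. The other is the indicator that at most $CM^{D-1}$ spins equal $+1$, which has probability at least $2^{-CM^{D-1}}$ by the Griffiths inequality. Hence $|\log(Z^+/Z^f)|\leq CM^{D-1}$ for $J'\in[J_0,J_1]$.

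Use Lemma~\ref{lem:leb} with the plus measure and $s\equiv1$. The derivative of $\log(Z^+/Z^f)$ in $J'$ is the left side of \eqref{eq:sumDelta} below plus a nonnegative boundary term. So for some $J'\in[J_0,J_1]$,
\begin{equation}\label{eq:sumDelta}
\sum_{\{x,y\}}\int\Delta\big((x,t),(y,t)\big)\,dt\leq CM^{D-1}.
\end{equation}
Let $e$ be a spatial unit vector and $1\leq k\leq M$. The points $z$ with $z,z+ke\in R_M$ have measure at least $M^D$. By averaging, for one of them the sum of $\Delta$ along the segment from $z$ to $z+ke$ is at most $Ck/M$. All two-point functions of the plus measure are at least $m^2$. By Lemma~\ref{lem:leb}, the free two-point function of $z$ and $z+ke$ is therefore at least $m^2/2$ when $M=K_0k$ with $K_0$ a large constant.

Free correlations increase with the domain and the coupling. By translation, the same bound holds in $R_{K_1n}$, with $K_1:=4K_0+3$, for all $z\in R_n$, $k\leq2n$ and $J'\geq J_1$. Join $z$ to $z'$ by at most $d$ segments and apply the second Griffiths inequality.
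\end{proof}

The next lemma combines the surface tension argument of Lebowitz and Pfister \cite{LP81} with a covering argument from \cite{Sev24}.

\begin{lemma}\label{lem:seed}
There is an integer $K_2\geq2$ such that for all $1\leq k\leq n$,
\[
\PP_{R_{K_2n},J_2,\Gamma_0}(R_k\longleftrightarrow R_n^c)\geq1-e^{-ck^{D-1}} .
\]
\end{lemma}
\begin{proof}
Let $M\geq n$ and $\Pi:=\{u\in R_M:u_1=0\}$. Let $\Sigma$ be the set of couplings between a cell $u\in\Pi$ and the cell $u+e_1$. Let $Z$ be the free partition function on $R:=R_{3K_1M}$ at $(J',\Gamma_0)$, and let $Z'$ be the same with $s=-1$ on $\Sigma$ and $s=1$ elsewhere. The FK expansion gives $Z'/Z=\PP_{R,J',\Gamma_0}(\mathcal N)$, where $\mathcal N$ is the event that every open simple cycle uses an even number of bridges of $\Sigma$.

The derivative of $\log(Z/Z')$ in $J'$ equals $\sum_{\{x,y\}}\int\Delta\,dt$. Fix the time and the coordinates $x_3,\dots,x_d$ within the range of $R_M$. For $0\leq j\leq M$, consider the boundary of the square $[-j,j+1]\times[M-j,M+j+1]$ in the $(x_1,x_2)$-plane. These loops are disjoint, lie in $R_{3M}$, and cross $\Sigma$ exactly once. By Lemmas~\ref{lem:leb} and~\ref{lem:lro}, the sum of $\Delta$ around each is at least $2g^2$ when $J'\geq J_1$. So the derivative is at least $2g^2M^{D-1}$. Integrating over $[J_1,J_2]$ and using $Z'\leq Z$ at $J_1$, we get
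\begin{equation}\label{eq:area}
\PP_{R,J_2,\Gamma_0}(\mathcal N)\leq e^{-cM^{D-1}} .
\end{equation}

Call a cell \emph{closed} if it carries a cut and no end of a bridge. No open simple cycle passes through a closed cell. Cover $\Pi$ by at most $(3M/k)^{D-1}$ boxes $u+R_k$ with $u\in\Pi$, and consider two decreasing events:
\begin{itemize}
\item[(i)] all cells $u$ with $1\leq u_1\leq n$ and $\max_{i\geq2}|u_i|=M+1$ are closed;
\item[(ii)] no box $u+R_k$ of the cover is connected to the complement of $u+R_n$.
\end{itemize}
Together they imply $\mathcal N$. Indeed, a cycle that enters $\{u\in R_M:1\leq u_1\leq n\}$ through $\Sigma$ cannot leave through the sides by (i), or through the far face by (ii). So it next leaves through $\Sigma$, and its bridges in $\Sigma$ come in pairs.

Let $\pi$ be the probability under $\PP_{R_{4K_1M},J_2,\Gamma_0}$ that $R_k$ is not connected to $R_n^c$. By the FKG inequality, (P1), (P2) and \eqref{eq:area},
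\[
e^{-CnM^{D-2}}\,\pi^{(3M/k)^{D-1}}\leq e^{-cM^{D-1}} .
\]
The lemma follows by taking $M$ to be a large constant multiple of $n$.
\end{proof}

\subsection{Connections in slabs}
We now merge the large clusters by the method of Benjamini and Tassion \cite{BT17}, as is done on the lattice in \cite{Sev24}. Let $\mathscr C$ be the set of clusters of $\omega|_{R_{4n}}$ that meet $R_{4n}\setminus R_{4n-1}$. Let $\mathcal U$ be the event that $R_n\longleftrightarrow R_{8n}^c$ in $\omega$, and that all members of $\mathscr C$ meeting $R_{2n}$ lie in one cluster of $\omega^+|_{R_{4n}}$.

\begin{lemma}\label{lem:merge}
Let $\omega$ have law $\PP^\xi_{R_{16K_2n},J_2,\Gamma_0}$. Then the probability of $\mathcal U$ tends to $1$ as $n\to\infty$, uniformly in $\xi$.
\end{lemma}
\begin{proof}
Let $k:=\lceil(\log n)^{2/3}\rceil$ and $a:=1/(4\log(1/\alpha))$. A \emph{short chain} is a self-avoiding nearest neighbor path of at most $5Dk$ cells of $R_{4n}$. With probability tending to $1$:
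\begin{itemize}
\item[(i)] every box $u+R_k$ with $u\in R_{4n}$ is connected to $R_{8n}^c$;
\item[(ii)] every short chain carries at most $a\log n$ cuts.
\end{itemize}
For (i), use (P1), Lemma~\ref{lem:seed} with $12n$ in place of $n$, and $k^{D-1}\geq(\log n)^{4/3}$. For (ii), there are $n^{D+o(1)}$ short chains, and by (P2) each fails with probability at most $(Ck/\log n)^{a\log n}$.

Fix $\omega$ with (i) and (ii), and let $n$ be large. Then $|\mathscr C|\leq n^{D+1}$. The sprinkling \emph{opens} a short chain if it deletes all its cuts and bridges all its spatial steps. This has probability at least $n^{-1/4}(1-e^{-\alpha})^{5Dk}\geq n^{-1/2}$.

Put $r_i:=4n-i\lfloor n^{3/4}\rfloor$ for $i\leq I:=\lceil(D+1)\log_2n\rceil$. Say that two members of $\mathscr C$ are equivalent at stage $i$ if they are connected in $R_{4n}$ using $\omega$ and the sprinkling in $R_{4n}\setminus R_{r_i}$. An \emph{$i$-class} is the union of an equivalence class. Let $N_i$ be the number of $i$-classes that meet $R_{r_i}$. We claim that, given the sprinkling outside $R_{r_i}$,
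\begin{equation}\label{eq:half}
N_{i+1}\leq\max\{1,N_i/2\}
\end{equation}
with probability at least $1-n^{D+1}\exp(-n^{1/6})$.

We may assume that at least two $i$-classes meet $R_{r_{i+1}}$. Let $\mathcal C$ be one of them, and let $r_{i+1}+k+1<r<r_i-k-1$. The sphere $\{u:\|u\|_\infty=r\}$ is connected and meets both $\mathcal C$ and another class. By (i), $u+R_k$ meets some class for every $u$ on the sphere. Hence for some such $u$ the box $u+R_{k+1}$ meets both $\mathcal C$ and another class, and contains a short chain between them. Varying $r$ gives at least $n^{2/3}$ disjoint short chains of this kind in $R_{r_i}\setminus R_{r_{i+1}}$. So, except with probability $\exp(-n^{1/6})$, $\mathcal C$ merges at stage $i+1$ with another $i$-class that meets $R_{r_i}$. If this happens for every $\mathcal C$, then \eqref{eq:half} holds.

Thus $N_I\leq1$ with probability tending to $1$. Since $r_I\geq2n$, this and (i) imply $\mathcal U$.
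\end{proof}

Two cells are \emph{linked} in a region if they carry no cuts and are connected in it. This relation is increasing and transitive. A \emph{$w$-slab} is a box in $\Z^D$ with one side of length $w$ and all other sides of a common length at least $w$. From here on the parameters are $(J,\Gamma)$.

\begin{proposition}\label{prop:slab}
There exist $w\geq1$ and $\kappa>0$ such that any two cells of any $w$-slab $S$ are linked with $\PP_S$-probability at least $\kappa$.
\end{proposition}
\begin{proof}
Let $w:=33K_2n$ with $n$ a large constant, and sample $\omega$ from $\PP_{S,J_2,\Gamma_0}$. In the middle hyperplane of $S$ take a maximal cubic grid of spacing $n$ whose points $u$ satisfy $u+R_{16K_2n}\subset S$. Call $u$ occupied if the translate of $\mathcal U$ by $u$ occurs. By (P1) and Lemma~\ref{lem:merge}, this has probability close to $1$ given the states of all grid points at distance more than $30K_2n$. By \cite{LSS97}, the occupied points dominate independent site percolation with density as close to $1$ as we wish. The grid has dimension $D-1\geq2$, so by the Peierls argument any two of its points $u,u'$ are joined by an occupied path with probability at least $1/2$.

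By the definition of $\mathcal U$, such a path connects $u+R_n$ to $u'+R_n$ in $\omega^+$. By (P3), $\PP_S(u+R_n\longleftrightarrow u'+R_n)\geq1/2$. Choose $u,u'$ within distance $w$ of the two given cells. Now intersect with the increasing event that, within distance $2w$ of those cells, there are no cuts and all spatially neighboring cells are bridged. The FKG inequality and (P2) finish the proof.
\end{proof}

\subsection{Good blocks}
We use two block scales, $L$ and $N$. The first is treated as in \cite{Pis96}. For $u\in\Z^D$, let $q_u:=Lu+\{0,\dots,L-1\}^D$, and let $q_u^j$ be the union of the $q_{u'}$ with $\|u'-u\|_\infty\leq j$. The site $u$ is \emph{regular} if
\begin{itemize}
\item[(i)] $q_u$ is connected to the complement of $q_u^3$;
\item[(ii)] all open paths from $q^1_u$ to the complement of $q^2_u$, stopped when they first leave $q_u^2$, lie in one cluster of $\omega|_{q_u^2}$.
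\end{itemize}
This event depends only on $\omega|_{q_u^4}$. We call the cluster in (ii) the \emph{main cluster} of $u$. Main clusters of adjacent regular sites intersect.

\begin{lemma}\label{lem:reg}
As $L\to\infty$, $p(L):=\sup_\xi\PP^\xi_{q_u^4}(u\text{ is irregular})\to0$.
\end{lemma}
\begin{proof}
The cube $q_u^4$ contains $\lfloor L/w\rfloor$ disjoint $w$-slabs that meet both $q_u$ and the complement of $q^3_u$. By (P1) and Proposition~\ref{prop:slab}, (i) fails with probability at most $(1-\kappa)^{\lfloor L/w\rfloor}$.

The annulus $q_u^2\setminus q_u^1$ contains $\lfloor L/w\rfloor$ concentric shells of thickness $w$. Each is a union of $2D$ overlapping slabs. By the FKG inequality, any two cells of a shell are linked in it with probability at least $\kappa^3$, under any boundary condition. Reveal $\omega|_{q^1_u}$, fix two of its clusters, and reveal the shells from the inside out. Whenever both clusters are found to reach the next shell, they are joined in it with conditional probability at least $\kappa^3$. By (P2), the expected number of pairs of clusters is at most $CL^{2D}$. So (ii) fails with probability at most $CL^{2D}(1-\kappa^3)^{\lfloor L/w\rfloor}$.
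\end{proof}

By (P1), any $j$ given sites are all irregular with probability at most $p(L)^{j/9^D}$. There are at most $C_0^j$ connected sets of size $j$ containing a given site, for some $C_0=C_0(D)$. We fix $L$ so that
\begin{equation}\label{eq:L}
C_0\,p(L)^{1/9^D}\leq e^{-2}.
\end{equation}

Let $N$ be a large multiple of $L$ and $\ell:=\lceil(\log N)^4\rceil$. A point is \emph{long} if it is connected to a point at distance at least $\ell$. Define
\[
\begin{array}{llll}
T:=1,&\mathbb S:=\T,&\mathbb S':=\T&\quad\text{if }D=d,\\
T:=N,&\mathbb S:=[0,N),&\mathbb S':=[2\ell,N-2\ell)&\quad\text{if }D=d+1.
\end{array}
\]
Blocks of the second scale are indexed by the \emph{spatial} lattice. For $v\in\Z^d$, let $Q_v:=Nv+\{0,\dots,N-1\}^d$, so that $Q_v\times\mathbb S$ has measure $N^D$. For $B\subset\Z^d$, let $Q(B):=\bigcup_{v\in B}Q_v$, and let $B^j$ be the set of sites within distance $j$ of $B$. Put $V_v:=Q(\{v\}^2)\times\mathbb S$.

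Let $\theta:=\kappa/4$ and $0<\delta\leq\theta/10$. The site $v$ is \emph{good} if
\begin{itemize}
\item[(G1)] some cluster $\mathcal K_v$ of $\omega|_{V_v}$ contains all long points of $Q(\{v\}^1)\times\mathbb S'$, except for a set of measure at most $\delta N^D$;
\item[(G2)] the long points of $Q_v\times\mathbb S'$ have measure at least $\theta N^D$.
\end{itemize}
Otherwise $v$ is \emph{bad}. These events depend only on $\omega|_{V_v}$. Since $2\delta<\theta$, the cluster $\mathcal K_v$ of a good site is unique, and
\begin{equation}\label{eq:overlap}
\mathcal K_v\cap\mathcal K_{v'}\neq\emptyset\quad\text{for adjacent good sites }v,v'.
\end{equation}

\begin{proposition}\label{prop:good}
There is $c_1>0$, independent of $\delta$, such that for all $N\geq N_0(\delta)$ and all $\xi$,
\[
\PP^\xi_{V_v}(v\text{ is bad})\leq\exp\big(-c_1\delta^{1-1/D}N^{D-1}\big).
\]
\end{proposition}
\begin{remark}
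We will use that the rate $\delta^{1-1/D}$ is much larger than $\delta$ when $\delta$ is small. The isoperimetric argument behind it is in the spirit of \cite{DP96}.
\end{remark}
\begin{proof}
We start with (G2). Take disjoint cubes of side $3\ell$ in $Q_v\times\mathbb S'$, of total measure at least $N^D/2$. In each cube, consider the fraction of points that are connected to distance $\ell$ within the cube. By (P1) and Proposition~\ref{prop:slab}, its conditional mean given the other cubes is at least $\kappa$. By Azuma's inequality, (G2) fails with probability at most $\exp(-c(N/\ell)^D)$, which is negligible.

For (G1), let $\mathcal V$ be the box of sites $u\in\Z^D$ with $q_u^4\subset V_v$. Its sides lie between $N/(2L)$ and $5N/L$. By the isoperimetric inequality in a box, a subset $G$ with $|G|\leq|\mathcal V|/2$ has at least $c|G|^{1-1/D}$ neighbors in $\mathcal V\setminus G$. Summing over components, we see that for any $I\subset\mathcal V$,
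\begin{equation}\label{eq:iso}
\text{a largest component of }\mathcal V\setminus I\text{ misses at most }C|I|^{D/(D-1)}\text{ sites of }\mathcal V.
\end{equation}
Let $\mathcal L$ be the union of the irregular components of $\mathcal V$ of size at least $(\log N)^2$. Summing over families of disjoint connected sets and using \eqref{eq:L}, we find that $e^{|\mathcal L|}$ has mean at most
\[
\exp\Big(|\mathcal V|\sum_{j\geq(\log N)^2}e^{-j}\Big)\leq2 .
\]
Let $\mathcal G$ be a largest component of $\mathcal V\setminus\mathcal L$. By \eqref{eq:iso} and Markov's inequality, $|\mathcal V\setminus\mathcal G|\leq\delta(N/L)^D$ except with probability $2\exp(-c\delta^{1-1/D}N^{D-1})$.

It remains to show that any two long points $z,z'\in Q(\{v\}^1)\times\mathbb S'$ lying in $\bigcup_{u\in\mathcal G}q_u$ are connected in $V_v$. Follow an open path from $z$ until it reaches distance $\ell$. The sites $u$ whose cubes $q_u$ it visits form a connected set $P\subset\mathcal V$ with $|P|\geq\ell/L$. The path meets the main cluster of every regular site of $P$. Define $P'$ from $z'$ in the same way. If some regular component meets both $P$ and $P'$, then $z\longleftrightarrow z'$ in $V_v$.

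Suppose that none does. In the tree of regular and irregular components (Lemma~\ref{lem:top}), the components meeting $P$ form a subtree, and so do those meeting $P'$. These subtrees either share exactly one vertex, which is irregular, or are disjoint. In the latter case the shortest path between them contains an irregular vertex. In both cases some irregular component $I$ meets every path from $P$ to $P'$ in $\mathcal V$. One such path lies in $\mathcal G$, so $|I|<(\log N)^2$. By \eqref{eq:iso}, a largest component of $\mathcal V\setminus I$ then misses at most $C(\log N)^3<\ell/L$ sites. It therefore meets both $P$ and $P'$, a contradiction.
\end{proof}

\section{A Peierls bound in a static field}\label{sec:peierls}
In this section $\T$ is a circle of length $\beta=nT$. Here $n=1$ if $D=d$. If $D=d+1$, then $n$ is an arbitrary positive even integer, which we will send to infinity at the very end. No constant depends on $n$.

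Let $\hP$ be the joint law of $(\omega,\sigma)$ in zero field with plus boundary condition, in the limit of infinite spatial volume. Under $\hP$, infinite clusters have spin $+1$ and finite clusters have independent fair spins. For a finitely supported field $h$, recall \eqref{eq:Y} and put
\[
Z(h):=\hE\,Y_h,\qquad f(h):=\beta^{-1}\log Z(h),\qquad d\hP_h:=Z(h)^{-1}Y_h\,d\hP .
\]
For $A\subset\Z^d$, let $h^A$ be the field obtained from $h$ by changing its sign on $Q(A)$. The \emph{sign} of a good site $v$ is the spin of $\mathcal K_v$.

A \emph{contour} is a triple $(B,A,\varsigma)$ with the following properties:
\begin{itemize}
\item $B\subset\Z^d$ is finite and nonempty, $B^2$ is connected, and $\dist(0,B)\leq5^d|B|$;
\item $A$ is a union, possibly empty, of finite components of $\Z^d\setminus B^2$;
\item $\varsigma\in\{\pm1\}$.
\end{itemize}
There are at most $C_1^j$ contours with $|B|=j$, for some $C_1=C_1(d)$. Let $E(B,A,\varsigma)$ be the event that all sites of $B$ are bad and all sites of $B^3\setminus B^2$ are good, with sign $-\varsigma$ on $A$ and sign $\varsigma$ off $A$.

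\begin{lemma}\label{lem:contour}
For $N$ large, the following holds $\hP_h$-almost surely. Either $0$ is good with sign $+1$, or $E(B,A,\varsigma)$ occurs for some contour.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the set of bad sites. By (P1), Proposition~\ref{prop:good} and path counting, all components of $\mathcal B^2$ are finite under $\hP$, and hence under the equivalent measure $\hP_h$. If $0$ lies in an infinite component of $\Z^d\setminus\mathcal B^2$, then $\mathcal K_0$ is part of an infinite cluster by \eqref{eq:overlap}, and has spin $+1$.

Otherwise, by Lemma~\ref{lem:top}(b), some component of $\mathcal B^2$ contains $0$ or separates it from infinity. That component equals $B^2$, where $B$ is its set of bad sites, and $\dist(0,B)\leq|B^2|\leq5^d|B|$. The sites of $B^3\setminus B^2$ are good, and adjacent ones have the same sign by \eqref{eq:overlap}. So the edges from $B^2$ to the sites of $B^3\setminus B^2$ with sign $-1$ satisfy the hypothesis of Lemma~\ref{lem:top}(a). The resulting function is constant on $B^2$ and on each component of its complement. Thus the sites of $B^3\setminus B^2$ in any one component share a sign. Let $\varsigma$ be the sign for the infinite component, and let $A$ be the union of the components with sign $-\varsigma$.
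\end{proof}

The main estimate of the paper holds for every deterministic field.

\begin{proposition}\label{prop:peierls}
There is $\delta\in(0,\theta/10]$ with the following property. For every $K>0$ and all large $N$, every contour and every finitely supported $h$ satisfy
\[
\hP_h\big(E(B,A,\varsigma)\big)\leq\exp\Big(-K|B|+T\big[f(h^A)-f(h)\big]+2T\sum_{x\in Q(B^4)}|h_x|\Big).
\]
\end{proposition}
\begin{proof}
All events and weights involved are local. So it is enough to prove the bound when $\hP$ is the plus measure in a large finite spatial box. We regard the exterior of that box as part of a single cluster with spin $+1$.

\emph{Step 1: making the contour static.} The event $E=E(B,A,\varsigma)$ depends only on the layer $\Z^d\times\mathbb S$. Let $\tilde E$ be the intersection of its $n$ images under successive reflections at the times $T,2T,\dots$, one image in each layer. We claim that
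\begin{equation}\label{eq:chess}
\hP_h(E)\leq\hP_h(\tilde E)^{1/n}.
\end{equation}
This is trivial for $n=1$. For $n$ even, note that $\hP_h$ is invariant under time translations and reflections, because $h$ does not depend on time. Given the spins at times $jT$ and $jT+\beta/2$, the two halves of $(\omega,\sigma)$ are independent and have mirror image laws. So $\hP_h$ is reflection positive, and \eqref{eq:chess} is the chessboard estimate \cite{FL78,FILS78}.

\emph{Step 2: choosing a surface.} For $x\notin Q(B^2)$, put $\tau(x):=-\varsigma$ if $x\in Q(A)$ and $\tau(x):=\varsigma$ otherwise. On $\tilde E$, the long points $(x,t)$ of $Q(B^3\setminus B^2)\times\T$ with $\sigma(x,t)\neq\tau(x)$ have measure at most $2\delta N^D$ per block and layer. Here we used (G1), and that $Q_v\times(\mathbb S\setminus\mathbb S')$ has measure at most $\delta N^D$ for large $N$. For $0\leq s<N$, put
\[
U_s:=\{x:\dist(x,Q(B^2))\leq s\},\qquad\partial_s:=U_{s+1}\setminus U_s\subset Q(B^3\setminus B^2).
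\]
The sets $\partial_s$ are disjoint. So on $\tilde E$ there is an $s$ for which those points have measure at most
\[
b:=2\cdot7^d\,\delta N^{D-1}n|B|
\]
within $\partial_s\times\T$.

Fix $s$. Let $\omega^{\rm out}$ be the restriction of $\omega$ to $U_s^c\times\T$, and let $\omega^{\rm in}$ be the rest of $\omega$, including the bridges between $U_s$ and $\partial_s$. A cluster of $\omega^{\rm out}$ is \emph{loose} if it meets $\partial_s\times\T$ and has diameter less than $2\ell$. All other clusters of $\omega^{\rm out}$ are \emph{fixed}. Let $\zeta$ consist of $\omega^{\rm out}$ and the spins of the fixed clusters. A point $(x,t)\in\partial_s\times\T$ is \emph{wrong} if it lies in a fixed cluster with spin different from $\tau(x)$. Let $F_s$ be the event, determined by $\zeta$, that the wrong points have measure at most $b$. Wrong points are long. Hence
\begin{equation}\label{eq:cover}
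\tilde E\subset\bigcup_{s=0}^{N-1}(F_s\cap\mathrm{Bad}),
\end{equation}
where $\mathrm{Bad}$ is the intersection of the $n$ images of the event that all sites of $B$ are bad.

\emph{Step 3: flipping.} Sum over all spins not recorded in $\zeta$. With respect to $\QQ$ and counting measure on the spins, the pair $(\zeta,\omega^{\rm in})$ then has $\hP$-density proportional to $2^{k(\omega)}1_{\mathcal D(\zeta)}$. Here $k(\omega)$ counts the clusters of $\omega$ that contain no fixed cluster, and $\mathcal D(\zeta)$ is the event that $\omega$ connects no two fixed clusters of opposite spins. We can therefore write
\begin{equation}\label{eq:disint}
\hP(d\zeta,d\omega^{\rm in})=1_{\mathcal D(\zeta)}\,\psi(d\omega^{\rm in})\,\nu(d\zeta).
\end{equation}
In this formula $\psi\propto2^k\,\QQ$ is the FK probability measure with all fixed clusters wired together. It depends only on $\omega^{\rm out}$. The measure $\nu$ gives equal weight to all spin assignments in which the exterior has spin $+1$.

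Every cluster of $\omega^{\rm out}$ lies either inside $Q(A)\times\T$ or outside it. Let $\Theta$ flip the spins of the fixed clusters inside. Then $\Theta$ is an involution that preserves $\nu$ and does not change $\psi$.

We need two bounds on $\psi$. First, $B$ contains at least $5^{-d}|B|$ sites whose regions $V_v$ are disjoint, and these regions and their reflections lie in $U_s\times\T$. By (P1) and Proposition~\ref{prop:good},
\begin{equation}\label{eq:rho}
\psi(\mathrm{Bad})\leq\rho:=\exp\big(-c_15^{-d}\delta^{1-1/D}N^{D-1}n|B|\big).
\end{equation}
Second, suppose that no bridge of $\omega^{\rm in}$ ends at a wrong point. Then every fixed cluster touched by $\omega^{\rm in}$ has spin $\varsigma$ in $\Theta\zeta$, so $\mathcal D(\Theta\zeta)$ occurs. Since $k$ is decreasing, $\psi\preceq\QQ$. Hence
\begin{equation}\label{eq:cut}
\psi(\mathcal D(\Theta\zeta))\geq e^{-4dJb}\quad\text{for }\zeta\in F_s .
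\end{equation}

Let $\bar h$ equal $h$ outside $Q(B^4)$ and $0$ on it. The set $U_s\times\T$ and all loose clusters lie in $Q(B^4)\times\T$. So $Y_{\bar h}$ is a function of $\zeta$, and $Y_{\bar h}\circ\Theta=Y_{\bar h^A}$. By \eqref{eq:disint}, \eqref{eq:rho} and \eqref{eq:cut},
\begin{align*}
\hE\big[Y_{\bar h}1_{F_s\cap\mathrm{Bad}}\big]&\leq\rho\int_{F_s}Y_{\bar h}(\zeta)\,\nu(d\zeta)\\
&\leq\rho\,e^{4dJb}\int Y_{\bar h}(\zeta)\,\psi(\mathcal D(\Theta\zeta))\,\nu(d\zeta)=\rho\,e^{4dJb}Z(\bar h^A).
\end{align*}
Replacing $\bar h$ by $h$, or $\bar h^A$ by $h^A$, changes a weight by a factor of at most $\exp(\beta\sum_{Q(B^4)}|h_x|)$. With \eqref{eq:cover}, this gives
\begin{equation}\label{eq:static}
\hP_h(\tilde E)\leq N\rho\,e^{4dJb}\exp\Big(\beta\big[f(h^A)-f(h)\big]+2\beta\sum_{x\in Q(B^4)}|h_x|\Big).
\end{equation}

Fix $\delta$ so small that $8dJ\,7^d\delta\leq\frac12c_15^{-d}\delta^{1-1/D}$. Then $N\rho\,e^{4dJb}\leq N\rho^{1/2}\leq e^{-Kn|B|}$ for all large $N$, uniformly in $n$ and $B$. The proposition follows from \eqref{eq:chess}, \eqref{eq:static} and $\beta/n=T$.
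\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The exponent in Proposition~\ref{prop:peierls} involves only flips of the field on spatial sets, and these preserve $\mathbf P$. It can therefore be controlled as in the classical model. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:disorder}
Fix $N$, and let $h=\eps\eta1_\Lambda$ with $\Lambda$ finite. With $\mathbf P$-probability tending to $1$ as $\eps\downarrow0$, uniformly in $\Lambda$, $n$ and the law of $\eta_0$, every contour satisfies
\[
T\big[f(h^A)-f(h)\big]\leq|B|\quad\text{and}\quad2T\sum_{x\in Q(B^4)}|h_x|\leq|B| .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta$ from Proposition~\ref{prop:peierls}. Choose $K$ with $\sum_{j\geq1}(C_1e^{2-K})^j\leq\theta/20$. Then fix $N$ large enough for Lemma~\ref{lem:contour} and Proposition~\ref{prop:peierls}. Let $\Lambda\supset Q_0$ be finite and $h=\eps\eta1_\Lambda$. For small $\eps$, the event in Lemma~\ref{lem:disorder} fails with probability at most $\theta/20$. Summing over contours gives
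\begin{equation}\label{eq:plusgood}
\mathbf E\,\hP_h(0\text{ is good with sign }+1)\geq1-\theta/10 .
\end{equation}

We split $N^{-D}\int_{Q_0\times\mathbb S'}\sigma$ into the contributions of the long points and of the other points. By (G1) and (G2), the long points contribute at least $\theta-2\delta$ when $0$ is good with sign $+1$. They always contribute at least $-1$. By \eqref{eq:plusgood}, their mean contribution is at least $\theta-2\delta-\theta/5\geq3\theta/5$.

Given $\omega$, a finite cluster $\mathcal C$ has mean spin $\tanh(h(\mathcal C))$ under $\hP_h$, where $h(\mathcal C)$ is the integral of the field over $\mathcal C$. This is the FK--Ising coupling in a field of \cite{CV16,CJN20}; here it is immediate from \eqref{eq:Y}, for fields of any sign. If $(x,t)$ is not long, its cluster satisfies
\[
|h(\mathcal C)|\leq(2\ell+1)\sum_{\|y-x\|_\infty\leq\ell}|h_y| .
\]
Since \eqref{eq:subg} gives $\mathbf E|\eta_0|\leq1$, the mean contribution of these points is at least $-(2\ell+1)^{d+1}\eps$. This is at least $-\theta/10$ for small $\eps$.

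By invariance under time translations, there is thus an $\eps_0>0$, independent of $\Lambda$ and $n$, such that for $\eps\leq\eps_0$
\[
\frac\theta2\leq\frac1{N^d}\sum_{x\in Q_0}\mathbf E\,\hE_h\,\sigma(x,0)\leq\frac1{N^d}\sum_{x\in Q_0}\mathbf E\,\langle\sigma_x^{(3)}\rangle^+_{\Lambda,nT,\eps\eta}.
\]
The second inequality is the FKG comparison with the plus boundary condition on $\Lambda$. If $D=d+1$, let $n\to\infty$, so that the Gibbs state in $\Lambda$ converges to the ground state. In both cases, then let $\Lambda\uparrow\Z^d$. By bounded convergence and translation invariance, the right side tends to $M(\eps)$. This proves the theorem with $M_0=\theta/2$.
\end{proof}

\section*{Appendix}
\textbf{Free energy changes under flips of the field.}
Lemma~\ref{lem:disorder} is a version of the estimate of Ding and Zhuang \cite{DZ24}, which rests on the multiscale argument of Chalker \cite{Cha83} and of Fisher, Fr\"ohlich and Spencer \cite{FFS84}. Our sets $A$ need not be connected and our field need not be Gaussian, so we give the details.

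\begin{proof}[Proof of Lemma~\ref{lem:disorder}]
Consider the contours with $|B|=j$. By \eqref{eq:subg}, $\mathbf Ee^{|\eta_0|}\leq4$. So the second bound fails for one of them with probability at most $(C_14^{(9N)^d}e^{-1/(2T\eps)})^j$. The sum over $j\geq1$ tends to $0$ with $\eps$.

For the first bound, put $X_A:=T[f(h^A)-f(h)]$ for finite $A\subset\Z^d$. Condition on the $\eta_x$ with $x\notin Q(A\triangle A')$. Then $X_A-X_{A'}$ is an odd function of the remaining variables, so it has mean zero. It is $2T\eps$-Lipschitz in each of them, because $|\partial f/\partial h_x|\leq1$. By symmetrization and \eqref{eq:subg}, each martingale increment $W$ satisfies, conditionally on the past,
\[
\mathbf Ee^{\lambda W}\leq\mathbf E\cosh\big(2T\eps\lambda(\eta_0-\eta_0')\big)\leq e^{4T^2\eps^2\lambda^2},
\]
where $\eta'_0$ is an independent copy of $\eta_0$. With $\gamma:=16T^2N^d\eps^2$, it follows that
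\begin{equation}\label{eq:conc}
\mathbf P(X_A-X_{A'}\geq t)\leq\exp\Big(-\frac{t^2}{\gamma|A\triangle A'|}\Big)\quad\text{for }t>0 .
\end{equation}

Let $A$ belong to a contour with $|B|=j$. Its nearest neighbor edge boundary $\partial A$ has at most $Cj$ edges, and each touches $B^2$. Let $A_k$ be the union of the dyadic cubes of side $2^k$ in which $A$ has density greater than $1/2$, so that $A_0=A$. In a box with sides comparable to $2^k$, the isoperimetric inequality bounds the smaller of the volumes of $A$ and $A^c$ by $C2^k$ times the number of edges of $\partial A$ in the box. This has two consequences. First, $|A\triangle A_k|\leq C2^kj$, and so
\begin{equation}\label{eq:symdiff}
|A_k\triangle A_{k+1}|\leq C2^kj .
\end{equation}
Second, call two cubes with a common face a boundary pair if exactly one lies in $A_k$. The union of a boundary pair contains at least $c2^{k(d-1)}$ edges of $\partial A$. So there are at most $j_k:=Cj2^{-k(d-1)}$ boundary pairs, and $A_k=\emptyset$ once $j_k<1$.

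The boundary pairs determine $A_k$, and each of them meets $B^2$. Some walk from $0$ of at most $Cj$ steps covers $B^2$. List the pairs in the order in which this walk first visits them. In units of $2^k$, their successive displacements have total length at most $Cj2^{-k}$. For $\lambda\in(0,1]$, the number of sequences of $i$ vectors of $\Z^d$ with total length at most $r$ is at most $e^{\lambda r}(C/\lambda)^{di}$. Take $\lambda=2^{-k(d-2)}$. It follows that, when $j_k\geq1$, the pair $(A_k,A_{k+1})$ takes at most $\exp(C(k+1)j_k)$ values.

If $X_A>j$, then $X_{A_k}-X_{A_{k+1}}\geq j/(2(k+1)^2)$ for some $k$ with $j_k\geq1$. By \eqref{eq:conc} and \eqref{eq:symdiff}, the probability that this happens for some contour is at most
\[
\sum_{j\geq1}\ \sum_{k:\,j_k\geq1}\exp\Big(C(k+1)\,j\,2^{-k(d-1)}-\frac{c\,j\,2^{-k}}{\gamma\,(k+1)^4}\Big).
\]
Since $d\geq3$, for small $\gamma$ the first term in the exponent is at most half the second. Also, $j_k\geq1$ forces $2^k\leq C\sqrt j$. So the double sum is at most $\sum_{j\geq1}Cj\exp(-cj^{1/3}/\gamma)$, which tends to $0$ as $\eps\downarrow0$.
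\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL12}
\textsc{M. Aizenman}, \textsc{R.L. Greenblatt} and \textsc{J.L. Lebowitz}
(2012). Proof of rounding by quenched disorder of first order transitions in low-dimensional quantum systems. \textit{J. Math. Phys.} \textbf{53} 023301.

\bibitem{AKN93}
\textsc{M. Aizenman}, \textsc{A. Klein} and \textsc{C.M. Newman}
(1993). Percolation methods for disordered quantum Ising models. In \textit{Phase Transitions: Mathematics, Physics, Biology} (R. Koteck\'y, ed.) 1-26. World Scientific, Singapore.

\bibitem{AW90}
\textsc{M. Aizenman} and \textsc{J. Wehr}
(1990). Rounding effects of quenched randomness on first-order phase transitions. \textit{Commun. Math. Phys.} \textbf{130} 489-528.

\bibitem{BSF26}
\textsc{I. Balog}, \textsc{L. \v{S}aravanja} and \textsc{A.A. Fedorenko}
(2026). Activated dynamics in the quantum random field Ising model. arXiv:2606.31663

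\bibitem{BT17}
\textsc{I. Benjamini} and \textsc{V. Tassion}
(2017). Homogenization via sprinkling. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{53} 997-1005.

\bibitem{BG09}
\textsc{J.E. Bj\"ornberg} and \textsc{G.R. Grimmett}
(2009). The phase transition of the quantum Ising model is sharp. \textit{J. Stat. Phys.} \textbf{136} 231-273.

\bibitem{Bod05}
\textsc{T. Bodineau}
(2005). Slab percolation for the Ising model. \textit{Probab. Theory Relat. Fields} \textbf{132} 83-118.

\bibitem{BK88}
\textsc{J. Bricmont} and \textsc{A. Kupiainen}
(1988). Phase transition in the 3d random field Ising model. \textit{Commun. Math. Phys.} \textbf{116} 539-572.

\bibitem{CJN20}
\textsc{F. Camia}, \textsc{J. Jiang} and \textsc{C.M. Newman}
(2020). FK-Ising coupling applied to near-critical planar models. \textit{Stochastic Process. Appl.} \textbf{130} 560-583.

\bibitem{Cha83}
\textsc{J.T. Chalker}
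(1983). On the lower critical dimensionality of the Ising model in a random field. \textit{J. Phys. C} \textbf{16} 6615-6622.

\bibitem{CZLZ25}
\textsc{Y. Chen}, \textsc{J. Zhou}, \textsc{R. Liu} and \textsc{H.-J. Zhou}
(2025). The stability of long-range order in disordered systems: A generalized Ding-Zhuang argument. arXiv:2507.11445

\bibitem{CV16}
\textsc{L. Cioletti} and \textsc{R. Vila}
(2016). Graphical representations for Ising and Potts models in general external fields. \textit{J. Stat. Phys.} \textbf{162} 81-122.

\bibitem{DP96}
\textsc{J.-D. Deuschel} and \textsc{A. Pisztora}
(1996). Surface order large deviations for high-density percolation. \textit{Probab. Theory Relat. Fields} \textbf{104} 467-482.

\bibitem{DLX24}
\textsc{J. Ding}, \textsc{Y. Liu} and \textsc{A. Xia}
(2024). Long range order for three-dimensional random field Ising model throughout the entire low temperature regime. \textit{Invent. Math.} \textbf{238} 247-281.

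\bibitem{DSS23}
\textsc{J. Ding}, \textsc{J. Song} and \textsc{R. Sun}
(2023). A new correlation inequality for Ising models with external fields. \textit{Probab. Theory Relat. Fields} \textbf{186} 477-492.

\bibitem{DZ24}
\textsc{J. Ding} and \textsc{Z. Zhuang}
(2024). Long range order for random field Ising and Potts models. \textit{Commun. Pure Appl. Math.} \textbf{77} 37-51.

\bibitem{FFS84}
\textsc{D.S. Fisher}, \textsc{J. Fr\"ohlich} and \textsc{T. Spencer}
(1984). The Ising model in a random magnetic field. \textit{J. Stat. Phys.} \textbf{34} 863-870.

\bibitem{FILS78}
\textsc{J. Fr\"ohlich}, \textsc{R. Israel}, \textsc{E.H. Lieb} and \textsc{B. Simon}
(1978). Phase transitions and reflection positivity. I. General theory and long range lattice models. \textit{Commun. Math. Phys.} \textbf{62} 1-34.

\bibitem{FL78}
\textsc{J. Fr\"ohlich} and \textsc{E.H. Lieb}
(1978). Phase transitions in anisotropic lattice spin systems. \textit{Commun. Math. Phys.} \textbf{60} 233-267.

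\bibitem{Gri06}
\textsc{G. Grimmett}
(2006). \textit{The Random-Cluster Model}. Springer, Berlin.

\bibitem{Imb85}
\textsc{J.Z. Imbrie}
(1985). The ground state of the three-dimensional random-field Ising model. \textit{Commun. Math. Phys.} \textbf{98} 145-176.

\bibitem{IM75}
\textsc{Y. Imry} and \textsc{S.-K. Ma}
(1975). Random-field instability of the ordered state of continuous symmetry. \textit{Phys. Rev. Lett.} \textbf{35} 1399-1401.

\bibitem{Leb77}
\textsc{J.L. Lebowitz}
(1977). Coexistence of phases in Ising ferromagnets. \textit{J. Stat. Phys.} \textbf{16} 463-476.

\bibitem{LP81}
\textsc{J.L. Lebowitz} and \textsc{C.-E. Pfister}
(1981). Surface tension and phase coexistence. \textit{Phys. Rev. Lett.} \textbf{46} 1031-1033.

\bibitem{LSS97}
\textsc{T.M. Liggett}, \textsc{R.H. Schonmann} and \textsc{A.M. Stacey}
(1997). Domination by product measures. \textit{Ann. Probab.} \textbf{25} 71-95.

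\bibitem{Pis96}
\textsc{A. Pisztora}
(1996). Surface order large deviations for Ising, Potts and percolation models. \textit{Probab. Theory Relat. Fields} \textbf{104} 427-466.

\bibitem{Sev24}
\textsc{F. Severo}
(2024). Slab percolation for the Ising model revisited. \textit{Electron. Commun. Probab.} \textbf{29}. arXiv:2312.06831

\bibitem{Tim13}
\textsc{\'A. Tim\'ar}
(2013). Boundary-connectivity via graph theory. \textit{Proc. Amer. Math. Soc.} \textbf{141} 475-480.

\bibitem{YL26}
\textsc{C. Yin} and \textsc{A. Lucas}
(2026). Robust symmetry breaking in gapless quantum magnets. arXiv:2603.13212

\end{thebibliography}
\end{document}
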